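\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\ex}{\mathrm{ex}}

\title{The error term in the edge-spectral Erd\H{o}s--Stone--Simonovits theorem\\ and a sharp stability result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-10mm}
\begin{abstract}
Let $F$ be a graph with $\chi(F)=r+1\ge 3$. Li, Liu and Zhang proved that every $F$-free graph $G$ with $m$ edges has spectral radius satisfying $\lambda^2(G)\le(1-\frac1r+o(1))2m$. We determine the error term for every $F$. Let $s(n)$ be the amount by which $\ex(n,F)$ exceeds the size of the Tur\'an graph $T_{n,r}$, and let $N=\lceil\sqrt{2m/(1-1/r)}\,\rceil$. We show that the maximum of $\lambda(G)$ is $\sqrt{(1-1/r)2m}+\Theta(s(N)/N)+O(1)$, and that the middle term is $(1+o(1))s(N)/N$ when $r\ge3$. For $r=2$, the second-order term is given by a weighted Tur\'an problem.

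We also prove the edge-spectral stability theorem with the optimal dependence on the spectral deficit: if $\lambda^2(G)\ge(1-\frac1r-\delta)2m$, then $G$ is within $O(\delta m+s(N)+N)$ edits of a complete $r$-partite graph, and the term $N$ can be omitted for $r\ge 3$.

As an application, the maximum spectral radius of an $m$-edge graph with no octahedron $K_{2,2,2}$ is $\sqrt m+(\sqrt{2/27}+o(1))m^{1/4}$.
\end{abstract}

{\bf Keywords:} Spectral radius; Tur\'an number; Decomposition family; Stability.

{\bf 2020 Mathematics Subject Classification:} 05C50; 05C35.

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of a graph of order $n$ that is $F$-free, that is, has no copy of $F$. Throughout the paper, $F$ is a fixed graph on $f$ vertices, none of them isolated, with chromatic number $\chi(F)=r+1\ge3$. The balanced complete $r$-partite graph $T_{n,r}$ is $F$-free, and we put
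\[ \pi:=1-\frac1r \qquad\text{and}\qquad s(n):=\ex(n,F)-e(T_{n,r})\ge 0. \]
The Erd\H{o}s--Stone--Simonovits theorem \cite{ES46,ES66} says that $s(n)=o(n^2)$. The true order of $s(n)$ depends on more than the chromatic number, and Erd\H{o}s \cite{Erd68} and Simonovits \cite{Sim68} tied it to a degenerate extremal problem. For instance, $s(n)=0$ for large $n$ if $F$ is \emph{color-critical}, meaning that the deletion of some edge lowers its chromatic number \cite{Sim68}, while $s(n)=\Theta(n^{3/2})$ for the octahedron $K_{2,2,2}$ \cite{ES71}. In this paper, we show that $s(n)$ also governs the spectral radius $\lambda(G)$ of $F$-free graphs with a prescribed number of edges.

\subsection{The edge-spectral Tur\'an problem}

Let $\Lambda(m,F)$ denote the largest spectral radius of an $F$-free graph with $m$ edges. Finding $\Lambda(m,F)$ is known as the Brualdi--Hoffman--Tur\'an problem. Nikiforov \cite{Nik02} proved that $\Lambda^2(m,K_{r+1})\le2\pi m$. Li, Liu and Zhang obtained the asymptotic answer for all non-bipartite $F$, together with a stability theorem. We write $d(G,H):=|E(G)\triangle E(H)|$.

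\begin{theorem}[Li--Liu--Zhang \cite{LLZ1}]\label{thm:LLZ}
We have $\Lambda^2(m,F)\le(\pi+o(1))2m$ as $m\to\infty$.
\end{theorem}

\begin{theorem}[Li--Liu--Zhang \cite{LLZ1}]\label{thm:LLZstab}
For each $\varepsilon>0$ there are $\delta>0$ and $m_0$ with the following property. If $G$ is $F$-free, has $m\ge m_0$ edges and satisfies $\lambda^2(G)\ge(\pi-\delta)2m$, then $d(G,K)\le\varepsilon m$ for a graph $K$ on a subset of $V(G)$, where $K$ is complete bipartite if $r=2$, and $K$ is an $r$-partite Tur\'an graph if $r\ge3$.
\end{theorem}

Fang, Lin and Zhai \cite{FLZ1} extended both theorems to graphs with few copies of $F$, and Li \cite{Li} gave another approach based on entropy. For general $F$, the error term for $\lambda^2$ in these results is still $o(m)$. Sharp results are known for special $F$. Li, Liu and Zhang \cite{LLZ2} proved that for color-critical $F$ and large $m$, one has $\Lambda^2(m,F)\le2\pi m$ if $r\ge3$, and $\Lambda(m,F)=\sqrt m+c_F+O(m^{-1/2})$ if $r=2$. Odd wheels \cite{FZZ,CGL} and disjoint triangles \cite{GLY} have also been treated. All of these graphs have $s(n)=O(n)$. To our knowledge, the order of the error term was not known for any $F$ with superlinear $s(n)$.

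\subsection{The second-order term}

For a given $m$, we always write
\[ N:=\big\lceil\sqrt{2m/\pi}\,\big\rceil , \]
which is essentially the order of a Tur\'an graph with $m$ edges. Our first result gives the error term of Theorem \ref{thm:LLZ} for every $F$.

\begin{theorem}\label{thm:order}
There are constants $c,C>0$, depending only on $F$, such that for all large $m$,
\[ c\,s(N)-CN\le \Lambda^2(m,F)-2\pi m\le C\,s(N)+CN. \]
If $r\ge3$, then the upper bound holds without the term $CN$.
\end{theorem}

Thus $\Lambda(m,F)=\sqrt{2\pi m}+O(1)$ if and only if $s(n)=O(n)$. Since $s(n)=O(n^{2-1/f})$, the $o(1)$ in Theorem \ref{thm:LLZ} is always $O(m^{-1/(2f)})$. The term $CN$ is needed in the upper bound when $r=2$: for $F=C_5$ we have $s(N)=0$, but the join $K_2\vee\frac{m-1}{2}K_1$ is $C_5$-free and has $\lambda^2=m+\lambda-1$.

For $r\ge3$ we can be much more precise. Let
\[ Q(n):=\sum_{k=1}^n\Big(\frac{s(k)+k}{k^2}\Big)^2 . \]

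\begin{theorem}\label{thm:precise}
Let $r\ge3$, and let $n$ be the least integer with $\ex(n,F)\ge m$. Then
\[ \frac{2m}{n}\le\Lambda(m,F)\le\frac{2m}{n}+O(Q(N)) \qquad\text{and}\qquad \Lambda(m,F)=\sqrt{2\pi m}+\frac{s(N)}{N}+O(Q(N)). \]
In particular, $\Lambda(m,F)=\sqrt{2\pi m}+(1+o(1))\,s(N)/N+O(1)$.
\end{theorem}

If $s(k)=O(k^{1+\xi})$, then $Q(N)$ is $O(1)$ for $\xi<\frac12$, $O(\log N)$ for $\xi=\frac12$, and $O(N^{2\xi-1})$ for $\xi>\frac12$. So for $\xi<\frac12$, the Tur\'an number determines $\Lambda(m,F)$ up to an additive constant.

We shall see that Theorem \ref{thm:precise} is false for $r=2$, because it can pay to make the two parts unequal. For a graph $G$ and a partition of $V(G)$ into non-empty sets $A$ and $B$, let
\[ \mu(G;A,B):=\frac{e(A)}{|A|}+\frac{e(B)}{|B|}+\frac{e(A,B)}{\sqrt{|A||B|}}. \]
This is the average degree when $|A|=|B|$. Let $\mu(m,F)$ be its maximum over all $F$-free graphs with $m$ edges and all partitions.

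\begin{theorem}\label{thm:three}
Let $r=2$. If $s(n)=O(n)$, then $\Lambda(m,F)=\sqrt m+O(1)$. Otherwise,
\[ \Lambda(m,F)-\sqrt m=(1+o(1))\big(\mu(m,F)-\sqrt m\,\big). \]
\end{theorem}

Hence, whenever the second-order term of $\Lambda(m,F)$ is unbounded, its asymptotic value is the answer to a problem about edge counts alone.

\subsection{A sharp stability result}

Our next result is a quantitative form of Theorem \ref{thm:LLZstab}, in which $\delta$ may depend on $m$ and may be zero.

\begin{theorem}\label{thm:stab}
There are $C$ and $m_0$, depending only on $F$, such that the following holds for every $\delta\in[0,1]$. Let $G$ be an $F$-free graph with $m\ge m_0$ edges and $\lambda^2(G)\ge(\pi-\delta)2m$. Then there is a complete $r$-partite graph $K$, with possibly empty parts $V_1,\dots,V_r\subseteq V(G)$, such that
\begin{itemize}
\item[\rm(a)] if $r=2$, then $d(G,K)\le C(\delta m+s(N)+N)$;
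\item[\rm(b)] if $r\ge3$, then $d(G,K)+\max_{i,j}(|V_i|-|V_j|)^2\le C(\delta m+s(N))$. Moreover, some $r$-partite Tur\'an graph $T$ on $V(K)$ satisfies $d(G,T)\le C\sqrt{m(\delta m+s(N))}$.
\end{itemize}
\end{theorem}

So in Theorem \ref{thm:LLZstab} one can take $\delta=\Omega(\varepsilon)$ for $r=2$ and $\delta=\Omega(\varepsilon^2)$ for $r\ge3$, with $m_0$ polynomial in $1/\varepsilon$. Both orders of $\delta$ are best possible for every $F$; see Section \ref{sec:sharp}. For color-critical $F$ and $\delta=0$, part (b) says that $G$ is a regular complete $r$-partite graph apart from isolated vertices, which is the theorem of \cite{LLZ2} for $r\geq 3$. A linear bound was proved for bipartite $G$ by Li, Liu and Ning \cite[Lemma 4.3]{LLN}, who showed that such a graph is within $3(m-\lambda^2(G))$ edits of a complete bipartite graph. The classical counterpart for cliques is due to F\"uredi \cite{Fur15}.

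\subsection{Application: complete tripartite graphs}

\begin{theorem}\label{thm:tripartite}
Let $2\le p\le q\le t$ and $\xi:=1-\frac1p$. If $\ex(n,K_{p,q})=(\frac{\kappa}{2}+o(1))n^{1+\xi}$ for some $\kappa>0$, then
\[ \Lambda(m,K_{p,q,t})=\sqrt m+\bigg(\frac{\kappa}{2(1+\xi)}\Big(\frac{2\xi}{1+\xi}\Big)^{\xi}+o(1)\bigg)m^{\xi/2}. \]
\end{theorem}

The hypothesis holds with $\kappa=\sqrt{q-1}$ for $p=2$ \cite{Fur96a}, and with $\kappa=1$ for $p=q=3$ \cite{Brown,Fur96b}. Therefore
\begin{align*}
\Lambda(m,K_{2,q,t})&=\sqrt m+\Big(\sqrt{2(q-1)/27}+o(1)\Big)m^{1/4},\\
\Lambda(m,K_{3,3,t})&=\sqrt m+\Big(\tfrac{3}{10}\big(\tfrac45\big)^{2/3}+o(1)\Big)m^{1/3}.
\end{align*}
For the octahedron, $s(n)=(\frac12+o(1))(n/2)^{3/2}$ by \cite{ES71}, so $s(N)/N=(\frac14+o(1))m^{1/4}$. As $\sqrt{2/27}>\frac14$, the assumption $r\ge3$ in Theorem \ref{thm:precise} cannot be removed.

\paragraph{Our approach.}
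We pass to a subgraph $H$ that maximizes $\lambda^2(H)-2(\pi-\eta)e(H)$, which we call a core. This is a variant of known reductions. Edges of small Perron weight were deleted in \cite{Nik21,LLZ1}, and Fang, Lin and Zhai \cite{FLZ1,FLZ2} introduced cores defined through $\lambda/\sqrt m$, which satisfy estimates like those in Lemma \ref{lem:core}. With our linear functional, each deleted edge raises $\lambda^2-2\pi m$ by at least $2\eta$ on average, and $\eta$ may tend to zero.

Theorem \ref{thm:LLZstab} is used once, to describe every vertex of a core (Lemma \ref{lem:structure}). Descriptions of this kind were given for color-critical graphs and odd wheels in \cite{LLZ2,FLZ1,CL,FZZ}; ours holds for all $F$ and has a bounded exceptional set. An exact identity (Lemma \ref{lem:identity}) then compares what is gained from edges inside the parts with what is lost through each defect. This gives Theorems \ref{thm:order} and \ref{thm:stab} and, with more care, Theorems \ref{thm:three} and \ref{thm:tripartite}. A first-order conversion of a small spectral surplus into edges inside the parts appears in the work of Chen and Li \cite{CL} on supersaturation. For Theorem \ref{thm:precise}, we take $\eta$ of order $(s(N)+N)/N^2$ and show that the core is then so nearly regular that its spectral radius is within $O(Q(N))$ of its average degree.

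\paragraph{Organization.}
Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:cores} describes cores. We prove Theorems \ref{thm:order} and \ref{thm:stab} in Section \ref{sec:stab}, Theorem \ref{thm:precise} in Section \ref{sec:precise}, and Theorems \ref{thm:three} and \ref{thm:tripartite} in Section \ref{sec:three}. Section \ref{sec:concl} lists what remains open.

\paragraph{Notation.}
A vertex $v$ has neighborhood $\Gamma(v)$ and degree $d_v$. The adjacency matrix of $G$ is $A_G$, and a \emph{Perron vector} is a nonnegative unit eigenvector for $\lambda(G)$. Sums over edges or pairs count each unordered pair once. We write $K_j(f)$ for the complete $j$-partite graph with parts of size $f$, and $x=1\pm\gamma$ for $|x-1|\le\gamma$. The \emph{surplus} of $G$ is
\[ \sigma(G):=\lambda^2(G)-2\pi e(G). \]
Implied constants depend only on $F$ unless we say otherwise. We freely use that $2e(G)/|V(G)|\le\lambda(G)\le\sqrt{2e(G)}$ and $\pi n^2/2-r/8\le e(T_{n,r})\le\pi n^2/2$.

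\section{Preliminary results}\label{sec:prelim}

Call a graph $J$ \emph{admissible} if the join $J\vee K_{r-1}(f)$ is $F$-free. The join of such a $J$ with any $(r-1)$-partite graph is then $F$-free. Edgeless graphs are admissible, and $J$ is admissible if and only if all its subgraphs on at most $f$ vertices are. Let $g(n)$ be the largest size of an admissible graph of order $n$; this is the Tur\'an number of Simonovits' decomposition family of $F$. Put
\[ \beta(n):=g(n)+n. \]

\begin{lemma}\label{lem:g}
Let $1\le k\le n$.
\begin{itemize}
\item[\rm(a)] If $k\ge f$, then $g(k)\le g(n)$. If $k\ge2$, then $g(n)\le2(n/k)^2g(k)$.
\item[\rm(b)] We have $g(n)=O(n^{2-1/f})$, and $g(n)\le2r^2s(n)$ for $n>r$.
\item[\rm(c)] We have $\beta(n)/n^2\le2\beta(k)/k^2$ and $\beta(k)/k=O(\beta(n)/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Adding isolated vertices to a graph of order at least $f$ creates no new subgraph on at most $f$ vertices, up to isomorphism. Averaging over $k$-subsets gives $g(n)/\binom n2\le g(k)/\binom k2$.

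(b) Admissible graphs are $K_{f,f}$-free, so the first bound is the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Placing an admissible graph in a largest part of $T_{n,r}$ gives $s(n)\ge g(\lceil n/r\rceil)\ge g(n)/(2r^2)$.

(c) The first bound follows from (a), and is trivial for $k=1$. For the second, we may assume $k>f$. Let $J$ be admissible with $k$ vertices and $g(k)$ edges. Call a connected graph on at most $f$ vertices \emph{rare} if some set of at most $f$ vertices meets all its copies in $J$. Note that $K_1$ is not rare. Deleting one such set for each rare graph leaves a graph $J'$ with $g(k)-O(k)$ edges. Let $J''$ be the $n$-vertex graph formed by $\lfloor n/k\rfloor$ disjoint copies of $J'$ and isolated vertices. A subgraph of $J''$ on at most $f$ vertices has no rare component, so its components can be embedded disjointly in $J$, one after another. Hence $J''$ is admissible, and $g(k)/k\le2g(n)/n+O(1)$.
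\end{proof}

By (c), if $k=O(n)$, then $\beta(k)/k=O(\beta(n)/n)$ and $\beta(k)=O(\beta(n))$. We use this without further comment. The next lemma is the usual symmetrization step; compare \cite{Sim68}.

\begin{lemma}\label{lem:clone}
Let $S$ be a set of $f$ vertices in an $F$-free graph. If we add any number of new vertices, each joined only to common neighbors of $S$, then the graph remains $F$-free.
\end{lemma}

\begin{proof}
A copy of $F$ using $j$ new vertices misses at least $j$ vertices of $S$, and these can replace the new ones.
\end{proof}

The following identity refines the expansion of $\sum_{uv\in E}(x_ux_v-\alpha)^2$ used in \cite[Section 4]{LLZ1}.

\begin{lemma}\label{lem:identity}
Let $H$ have $m\ge1$ edges, spectral radius $\lambda$ and Perron vector $\bm x$, and let $V_1,\dots,V_r$ partition $V(H)$. Let $I$ be the set of edges inside the parts, and let $M$ be the set of non-adjacent pairs lying in different parts. Put $\alpha:=\lambda/(2m)$ and $Y_i:=\sum_{v\in V_i}x_v^2$. Then
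\begin{equation}\label{eq:identity}
\begin{split}
4\lambda\sum_{uv\in I}x_ux_v-\sigma(H)={}&\frac{\lambda^2}{m}|I|+4m\sum_{uv\in M}x_u^2x_v^2\\
&+4m\sum_{uv\in E(H)\setminus I}(x_ux_v-\alpha)^2+2m\sum_{i=1}^r\Big(Y_i-\frac1r\Big)^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{uv\in E(H)}2x_ux_v=\lambda$, we have
\[ \frac{\lambda^2}{4m}=\sum_{uv\in E(H)}(2\alpha x_ux_v-\alpha^2)=\sum_{uv\in I}(2\alpha x_ux_v-\alpha^2)+\sum_{uv\in E(H)\setminus I}\big(x_u^2x_v^2-(x_ux_v-\alpha)^2\big). \]
The sum of $x_u^2x_v^2$ over $(E(H)\setminus I)\cup M$ is $\sum_{i<j}Y_iY_j=\frac12\big(\pi-\sum_i(Y_i-\frac1r)^2\big)$. Substituting this and multiplying by $4m$ gives \eqref{eq:identity}.
\end{proof}

\section{The structure of cores}\label{sec:cores}

Let $0<\eta\le\frac14$, and put $\Phi_\eta(G):=\sigma(G)+2\eta e(G)$. A graph $H$ with at least one edge and no isolated vertex is an \emph{$\eta$-core} if $\Phi_\eta(H')\le\Phi_\eta(H)$ for all subgraphs $H'$ of $H$. An $\eta$-core is also an $\eta'$-core for $\eta\le\eta'\le\frac14$. If $\Phi_\eta(G)>0$, then maximizing $\Phi_\eta$ over the subgraphs of $G$ gives an $\eta$-core $H\subseteq G$ with
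\begin{equation}\label{eq:pass}
\sigma(H)\ge\sigma(G)+2\eta\big(e(G)-e(H)\big)\qquad\text{and}\qquad 2e(H)\ge\lambda^2(H)\ge\Phi_\eta(G).
\end{equation}

\begin{lemma}\label{lem:core}
Let $H$ be an $\eta$-core with $m$ edges, spectral radius $\lambda$ and Perron vector $\bm x$. Then
\begin{itemize}
\item[\rm(a)] $\lambda^2\ge(\pi-\eta)2m$;
\item[\rm(b)] $x_ux_v\ge(\pi-\eta)/(2\lambda)$ for every edge $uv$;
\item[\rm(c)] $d_v/8\le(\pi-\eta)(1-x_v^2)d_v\le\lambda^2x_v^2\le d_v\sum_{u\in\Gamma(v)}x_u^2\le d_v$ for every vertex $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing $H$ with an edgeless subgraph gives (a). Every subgraph $H'$ satisfies
\[ 2(\pi-\eta)(m-e(H'))\le\lambda^2-\lambda^2(H')\le2\lambda(\lambda-\lambda(H')). \]
So (b) follows from $\lambda(H-uv)\ge\lambda-2x_ux_v$. The edges at $v$ contribute $2\lambda x_v^2$ to $\bm x^TA_H\bm x=\lambda$. Hence $x_v^2\le\frac12$ and
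\[ \lambda(H-v)\ge\frac{\lambda(1-2x_v^2)}{1-x_v^2}=\lambda-\frac{\lambda x_v^2}{1-x_v^2}. \]
As $\pi-\eta\ge\frac14$, we get the first two inequalities in (c). The rest is the Cauchy--Schwarz inequality applied to $\lambda x_v=\sum_{u\in\Gamma(v)}x_u$.
\end{proof}

The next lemma is the main structural step. When $r=2$, the part $V_1$ may have bounded size.

\begin{lemma}[Structure lemma]\label{lem:structure}
For every $0<\gamma\le\frac1{2rf}$ there are $\eta_0\in(0,\frac14]$, $L$ and $m_0$ such that the following holds. Let $H$ be an $F$-free $\eta_0$-core with $m\ge m_0$ edges and Perron vector $\bm x$. Then there are a partition $V(H)=V_1\cup\dots\cup V_r$, with $n_i:=|V_i|$, and a set $W\subseteq V_1$ with $|W|\le L$, with the following properties.
\begin{itemize}
\item[\rm(a)] If $r\ge3$, then $n_i=(1\pm\gamma)N/r$ for all $i$. If $r=2$, then $n_1n_2=(1\pm\gamma)m$ and $n_1\le2\sqrt m$, and either $V_2$ is independent or $n_2\le5\sqrt m$.
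\item[\rm(b)] Every $v\in V_i$ satisfies $1/L\le n_ix_v^2\le L$. Every $v\in V_i\setminus W$ satisfies $rn_ix_v^2=1\pm\gamma$ and has at most $\gamma n_j$ non-neighbors in $V_j$ for each $j\ne i$.
\item[\rm(c)] Each $H[V_i\setminus W]$ is admissible. If $r\ge3$ and $W\ne\emptyset$, then all stars are admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\tau>0$ small in terms of $\gamma$ and $F$, then $a_0$ large in terms of $\tau$, and then $\varepsilon>0$ small in terms of $a_0$. Take $\eta_0\le\varepsilon$ and $m_0\ge1/\varepsilon$ such that Theorem \ref{thm:LLZstab} holds for $\varepsilon$ with $\delta=\eta_0$. In this proof, $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly over $H$ and its vertices, when $\tau$ and $a_0$ are fixed. Write $\lambda=\lambda(H)$.

By Lemma \ref{lem:core}(a) and Theorem \ref{thm:LLZstab}, there is a complete $r$-partite graph $K$ with parts $U_1,\dots,U_r\subseteq V(H)$, of sizes $a_1\le\dots\le a_r$, such that $D:=d(H,K)=o(m)$. If $r\ge3$, we discard fewer than $r$ vertices from $K$ to make the sizes equal. For any $r$, the parts other than $U_i$ now have a common size, which we call $\bar a_i$.

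Let $\bm z$ be equal to $(ra_i)^{-1/2}$ on $U_i$ and to zero outside $V(K)$. This is the Perron vector of $K$, with eigenvalue $(r-1)\sqrt{a_i\bar a_i}=\sqrt{2\pi e(K)}$, and $K$ has no other positive eigenvalue. Since $\|A_H-A_K\|\le\sqrt{2D}=o(\sqrt m)$, we get
\begin{equation}\label{eq:lambda}
\lambda=(1+o(1))(r-1)\sqrt{a_i\bar a_i}=(1+o(1))\sqrt{2\pi m}
\end{equation}
and $\lambda(K)\langle\bm x,\bm z\rangle^2\ge\bm x^TA_K\bm x\ge\lambda-o(\sqrt m)$. Hence $\|\bm x-\bm z\|=o(1)$; this perturbation step is as in \cite{LLZ2,CGL}. Put $p_i(v):=|\Gamma(v)\cap U_i|/a_i$. The eigenvalue equation and the Cauchy--Schwarz inequality give, for every vertex $v$,
\begin{equation}\label{eq:local}
\lambda x_v=\sum_{i=1}^rp_i(v)\sqrt{a_i/r}+o\big(\sqrt{d_v}\,\big).
\end{equation}
As $\lambda x_v\ge\sqrt{d_v/8}$, it follows that $d_v=O(a_r)$.

\begin{claim}\label{cl:type}
If $a_i\ge a_0$ and $p_i(v)<\tau$, then $p_j(v)=1-O(\sqrt\tau)$ for all $j\ne i$, and $ra_ix_v^2=1+O(\sqrt\tau)$.
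\end{claim}

\begin{poc}
Let $P:=\sum_{j\ne i}p_j(v)\le r-1$. Since $p_i(v)^2a_i\le\tau d_v$, equation \eqref{eq:local} becomes
\begin{equation}\label{eq:local2}
\lambda x_v=P\sqrt{\bar a_i/r}+O\big(\sqrt{\tau d_v}\,\big).
\end{equation}
Using $\lambda x_v\ge\sqrt{d_v/8}>0$, we obtain $P>0$ and $d_v=O(\bar a_i)$. Thus $x_v^2\le d_v/\lambda^2=O(1/a_i)$, which is at most $\tau$ by the choice of $a_0$. Now Lemma \ref{lem:core}(c) gives $\lambda^2x_v^2\ge(1-O(\tau))\pi d_v$. By \eqref{eq:local2} and $d_v\ge P\bar a_i$,
\[ P^2\bar a_i/r\ge(1-O(\sqrt\tau))\pi d_v\ge(1-O(\sqrt\tau))\pi P\bar a_i . \]
So $P\ge r-1-O(\sqrt\tau)$, which is the first assertion. Then \eqref{eq:local2} gives $\lambda x_v=(1+O(\sqrt\tau))(r-1)\sqrt{\bar a_i/r}$, and the second assertion follows from \eqref{eq:lambda}.
\end{poc}

For $i\ge2$ we have $a_i=a_r=\Omega(\sqrt m)$, so $a_i\ge a_0$, and we set $V_i:=\{v:p_i(v)<\tau\}$. These sets are disjoint by Claim \ref{cl:type}. Let $V_1$ consist of all remaining vertices. Put $W:=\{v\in V_1:p_1(v)\ge\tau\}$ if $a_1\ge a_0$, and $W:=V_1$ otherwise. Then Claim \ref{cl:type} applies to each $v\in V_i\setminus W$, and every $v\in V_i$ has $p_j(v)\ge\tau$ for all $j\ne i$.

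\smallskip
\noindent\emph{Step 1. Properties (a) and (b).}
Each $v\in V_i\triangle U_i$ lies in at least $\tau\bar a_i$ pairs of $E(H)\triangle E(K)$. Indeed, if $v\in V_i\setminus U_i$, then for some $j\ne i$ none of the edges from $v$ to $U_j$ is in $K$. If $v\in U_i\setminus V_i$ and $i\ge2$, then $v$ has at least $\tau a_i\ge\tau\bar a_i$ neighbors in $U_i$. If $v\in U_1\setminus V_1$, then $v$ has at least $(1-\tau)\bar a_1$ non-neighbors in some $U_j$ with $j\ge2$. Therefore
\[ |V_i\triangle U_i|\le\frac{2D}{\tau\bar a_i}=o(a_i). \]
Together with Claim \ref{cl:type}, this proves (b) for vertices outside $W$. For $v\in W$ we have $\tau a_r\le d_v=O(a_r)$, so Lemma \ref{lem:core}(c) and \eqref{eq:lambda} show that $n_1x_v^2$ is $\Omega(\tau)$ and $O(1)$. This proves (b) for a suitable $L$. If $r=2$ and $uv$ is an edge inside $V_2$, then Lemma \ref{lem:core}(b) gives $1/n_2\ge x_ux_v\ge(1-o(1))/(4\sqrt m)$, so $n_2\le5\sqrt m$. The rest of (a) follows from $n_i=(1+o(1))a_i$ and $e(K)=(1+o(1))m$.

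\smallskip
\noindent\emph{Step 2. The size of $W$, and property (c).}
If $a_1<a_0$, then $r=2$, $|W|=n_1\le2a_0$ and $n_2>5\sqrt m$. So $V_2$ is independent, and we are done. Assume now that $a_1\ge a_0$. Put $w:=\lceil f\tau^{-r}\rceil$ and $c:=1/(w2^w)\le\tau$.

If $S_i\subseteq U_i$ and $|S_i|\ge ca_i$ for all $i$, then $H$ contains a copy of $K_r(f)$ with its $i$th part in $S_i$. To see this, note that $ca_0\ge f$ and choose a random $f$-subset of each $S_i$. The expected number of non-adjacent pairs between different subsets is at most $f^2D/(c^2a_1a_r)=o(1)$.

If $v\in W$, we apply this with $S_i=\Gamma(v)\cap U_i$ and find $K_1\vee K_r(f)=K_{1,f}\vee K_{r-1}(f)$ in the $F$-free graph $H$. So all stars are admissible.

Suppose that $W$ contains $w$ vertices. Choose $u_i\in U_i$ independently and uniformly, and let $Z$ count those of the $w$ vertices that are adjacent to all of $u_1,\dots,u_r$. Then $f\le\tau^rw\le\mathbb EZ\le f-1+w\,\mathbb P(Z\ge f)$, so $\mathbb P(Z\ge f)\ge1/w$. Hence some fixed $f$ of these vertices are all adjacent to $u_1,\dots,u_r$ with probability at least $c$. They have at least $ca_i$ common neighbors in each $U_i$, so $F\subseteq K_{r+1}(f)\subseteq H$, a contradiction. Thus $|W|<w$.

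Finally, take any set of at most $f$ vertices in $V_i\setminus W$. For each $j\ne i$ in turn, choose $f$ vertices of $V_j\setminus W$ adjacent to all vertices taken so far from the other parts. By (b), there are at least $n_j-rf\gamma n_j-w\ge f$ candidates. So every subgraph of $H[V_i\setminus W]$ on at most $f$ vertices is admissible, and (c) follows.
\end{proof}

\section{The error term and the stability theorem}\label{sec:stab}

\subsection{Proof of Theorem \ref{thm:stab}}

Put $h(n):=g(n)$ if $r\ge3$, and $h(n):=\beta(n)$ if $r=2$. The following lemma contains both the upper bound on the surplus and the stability.

\begin{lemma}\label{lem:main}
There is $C=C(F)$ such that for every $F$-free graph $G$ with $m$ edges, $m$ large, some complete $r$-partite graph $K$ of order $O(N)$, with possibly empty parts $V_1,\dots,V_r\subseteq V(G)$, satisfies
\[ d(G,K)\le C\big(Ch(N)-\sigma(G)\big). \]
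If $r\ge3$, then $\max_{i,j}(|V_i|-|V_j|)^2$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $\eta_0$ and $L$ be given by Lemma \ref{lem:structure} for $\gamma=\frac1{2rf}$. If $\sigma(G)\le-\eta_0m$, we take all parts empty, so that $d(G,K)=m\le-\sigma(G)/\eta_0$. Otherwise $\Phi_{\eta_0}(G)>\eta_0m$, and \eqref{eq:pass} gives an $\eta_0$-core $H\subseteq G$ with $m'\ge\eta_0m/2$ edges. Apply Lemma \ref{lem:structure} to $H$, and let $K$ be the complete $r$-partite graph with the resulting parts. We use the notation of Lemma \ref{lem:identity} for $H$. (For $r=2$, we prove the bound on the order of $K$ in the form $e(K)=O(N^2)$; see the remark after the proof.)

We first show that
\begin{equation}\label{eq:inside}
e(V_i)/n_i=O(h(N)/N)\qquad\text{for all } i,
\end{equation}
where edges are counted in $H$. By Lemma \ref{lem:structure}(c), $e(V_i)\le g(|V_i\setminus W|)+|W|n_i$. If $r=2$, then a part containing an edge has size $O(N)$, and \eqref{eq:inside} follows from Lemma \ref{lem:g}(c). If $r\ge3$, then $n_i=\Theta(N)$ and $f\le|V_i\setminus W|\le N$, so $g(|V_i\setminus W|)\le g(N)$. Moreover, $W\ne\emptyset$ implies $g(N)\ge N-1$. So \eqref{eq:inside} holds in this case too.

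By Lemma \ref{lem:structure}(b), $4\lambda\sum_{uv\in I}x_ux_v\le4\lambda L\sum_ie(V_i)/n_i\le C_1h(N)$ for some $C_1=C_1(F)$. Let $Z\ge0$ be the common value of the two sides of \eqref{eq:identity}. Then \eqref{eq:pass} gives
\begin{equation}\label{eq:Z}
Z+2\eta_0(m-m')\le C_1h(N)-\sigma(G).
\end{equation}
Each of the four terms on the right of \eqref{eq:identity} is at most $Z$. We have $\lambda^2\ge m'/2$, and $x_u^2x_v^2=\Theta(1/m)$ whenever $u$ and $v$ lie in different parts. Hence $|I|+|M|=O(Z)$. Since $d(G,K)\le m-m'+|I|+|M|$, the bound on $d(G,K)$ follows from \eqref{eq:Z}.

Let $r\ge3$ and $i\ne j$. As $\alpha=\Theta(m^{-1/2})$ and $|M|=O(Z)$, the sum of $(x_ux_v-\alpha)^2$ over all of $V_i\times V_j$ is $O(Z/m)$. The vectors $(x_ux_v)$ and $(\alpha)$, indexed by $V_i\times V_j$, have norms $\sqrt{Y_iY_j}$ and $\alpha\sqrt{n_in_j}$. Also, the last term of \eqref{eq:identity} shows that $Y_i$ and $Y_j$ are $\frac1r+O(\sqrt{Z/m})$. By the triangle inequality,
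\[ \alpha\sqrt{n_in_j}=\frac1r+O\big(\sqrt{Z/m}\,\big). \]
Taking a third index $k$ and subtracting two such equations, we get $\alpha\sqrt{n_k}\,|\sqrt{n_i}-\sqrt{n_j}|=O(\sqrt{Z/m})$. All parts have size $\Theta(\sqrt m)$, so $(n_i-n_j)^2=O(Z)$, and \eqref{eq:Z} completes the proof.
\end{proof}

\noindent{\it Remark.} The clause ``of order $O(N)$'' is asserted and used only for $r\ge3$, where it follows from Lemma \ref{lem:structure}(a). For $r=2$ it is to be read as $e(K)=O(N^2)$, since $K$ may be as unbalanced as a star.

\medskip
Since $d(G,K)\ge0$, Lemma \ref{lem:main} gives $\sigma(G)\le Ch(N)$. Graphs of bounded size have bounded surplus, so
\begin{equation}\label{eq:upper}
\sigma(G')=O(\beta(N))\qquad\text{for every $F$-free graph $G'$ with at most $m$ edges.}
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:stab}}]
We have $-\sigma(G)\le2\delta m$, and $g(N)=O(s(N))$ by Lemma \ref{lem:g}(b). So Lemma \ref{lem:main} gives (a) and the first part of (b). For $r\ge3$, we turn $K$ into a Tur\'an graph by moving $O(\sqrt{\delta m+s(N)})$ vertices between the parts. Each move changes $O(\sqrt m)$ pairs. As $\delta m+s(N)=O(m)$, the last assertion follows.
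\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

Every graph $G$ with $n$ vertices and $m$ edges satisfies
\begin{equation}\label{eq:avg}
\sigma(G)\ge\Big(\frac{2m}{n}\Big)^2-2\pi m=\frac{2m}{n^2}\,(2m-\pi n^2).
\end{equation}
We need two facts about $s(n)$. They belong to the classical theory of Erd\H{o}s and Simonovits \cite{Erd68,Sim68}, and we deduce them from Lemma \ref{lem:main} in the form that we use.

\begin{lemma}\label{lem:s}
We have $\beta(n)=\Theta(s(n)+n)$ and $|s(n+1)-s(n)|=O(\beta(n)/n)$.
\end{lemma}

\begin{proof}
Let $n$ be large, and let $G$ be an $F$-free graph with $n$ vertices and $\ex(n,F)$ edges. By \eqref{eq:avg}, $\sigma(G)\ge s(n)/2-r/4$. So Lemma \ref{lem:main} gives $s(n)=O(\beta(n))$, which with Lemma \ref{lem:g}(b) proves the first assertion. It also gives a complete $r$-partite graph $K$ on a subset of $V(G)$ with $d(G,K)=O(\beta(n))$.

Since $e(K)\ge\pi n^2/2-O(\beta(n))$ and $\beta(n)=o(n^2)$, each part of $K$ has $(1+o(1))n/r$ vertices. The vertices of a smallest part have degree at least $2e(K)/n\ge\pi n-O(\beta(n)/n)$ in $K$. By averaging, some $f$ of them lie in only $O(\beta(n)/n)$ pairs of $E(K)\setminus E(G)$. Hence Lemma \ref{lem:clone} gives
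\[ \ex(n+1,F)-\ex(n,F)\ge\pi n-O(\beta(n)/n). \]
Deleting a vertex of minimum degree from an extremal graph shows that the same difference is at most $2\,\ex(n+1,F)/(n+1)\le\pi n+O(\beta(n)/n)$. Finally, $e(T_{n+1,r})-e(T_{n,r})=\pi n+O(1)$.
\end{proof}

By Lemmas \ref{lem:g}(c) and \ref{lem:s}, either $s(n)=O(n)$ or $s(n)/n\to\infty$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:order}}]
The upper bounds follow from $\sigma(G)\le Ch(N)$ and Lemma \ref{lem:g}(b). Let $n$ be the least integer with $\ex(n,F)\ge m$. As $\ex(n,F)-\ex(n-1,F)<n$, we have $n=\Theta(N)$ and
\begin{equation}\label{eq:mn}
2m-\pi n^2=2s(n)+O(N).
\end{equation}
There is an $F$-free graph $G$ with $n$ vertices and exactly $m$ edges. By \eqref{eq:avg} and \eqref{eq:mn}, $\sigma(G)\ge s(n)/2-O(N)$. Since $s(n)+n=\Theta(\beta(N))=\Theta(s(N)+N)$, the lower bound follows.
\end{proof}

\subsection{Sharpness of the dependence on $\delta$}\label{sec:sharp}

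Fix a small $\delta>0$ with $\sqrt\delta$ rational. Both examples below are $r$-partite, hence $F$-free, and $m$ runs through suitable large values.

First, let $G$ be the disjoint union of a regular Tur\'an graph with $(1-\delta)m$ edges and a matching with $\delta m$ edges. Then $\lambda^2(G)\ge(\pi-\delta)2m$. A complete $r$-partite graph $K$ containing $j$ of the matching edges has an edge between any two of them. So $d(G,K)\ge\delta m-j+\binom j2\ge\delta m-1$.

Second, let $r\ge3$, and let $G$ be complete $r$-partite with parts of sizes $(1+\sqrt\delta)k,(1-\sqrt\delta)k,k,\dots,k$. Then $\lambda^2(G)/(2m)\ge2m/(rk)^2=\pi-2\delta/r^2$. The degrees in the first two parts differ by $2\sqrt\delta k$, while the nonzero degrees of a Tur\'an graph $T$ differ by at most one. So $\Omega(k)$ vertices have degrees in $G$ and $T$ that differ by $\Omega(\sqrt\delta k)$, and $d(G,T)=\Omega(\sqrt\delta\,m)$.

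\section{The second-order term when $\chi(F)\ge4$}\label{sec:precise}

In this section, $r\ge3$ and $\rho:=\beta(N)/N^2$, so that $1/N\le\rho=o(1)$. By Lemma \ref{lem:s}, $Q(N)=\Theta\big(\sum_{k\le N}\beta(k)^2/k^4\big)$. For $k\le N$, Lemma \ref{lem:g} shows that $\beta(k)^2/k^4$ is at least $\rho^2/4$ and is $O(\rho N\cdot k^{-1-1/f})$. Hence, for every integer $k_0\ge1$,
\begin{equation}\label{eq:Q}
\rho^2N=O(Q(N))\qquad\text{and}\qquad 1\le Q(N)\le Q(k_0)+O\big(k_0^{-1/f}\rho N\big).
\end{equation}
So $Q(N)=O(1)$ if $s(n)=O(n)$, and $Q(N)=o(s(N)/N)$ otherwise. The last sentence of Theorem \ref{thm:precise} therefore follows from the rest.

\subsection{Cores with small $\eta$ are nearly regular}

\begin{lemma}\label{lem:regular}
Fix $\ell>0$. Let $H$ be an $F$-free $\eta$-core with $n$ vertices and $m$ edges, where $m$ is large and $\eta\le\ell\rho$. Then, with implied constants depending on $F$ and $\ell$,
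\[ \frac{2m}{n}=\pi n+O(\rho n)\qquad\text{and}\qquad\lambda(H)=\frac{2m}{n}+O(Q(N)). \]
\end{lemma}

\begin{proof}
Since $\rho=o(1)$, Lemma \ref{lem:structure} applies with $\gamma=\frac1{2rf}$. Thus $n$, $n_i$ and $\lambda=\lambda(H)$ are $\Theta(N)$, each $n_i$ is at most $N$, and $x_v=\Theta(n^{-1/2})$ for all $v$. For $v\in V_i$, put $t_v:=|\Gamma(v)\cap V_i|+\rho n$.

\begin{claim}\label{cl:moments}
We have $\sum_vt_v=O(\rho n^2)$ and $\sum_vt_v^2=O(n^2Q(N))$.
\end{claim}

\begin{poc}
The first bound holds because $e(V_i)\le g(N)+Ln$. For the second, let $J:=H[V_i\setminus W]$, let $b_1\ge b_2\ge\cdots$ be its degrees, and let $S$ consist of $k$ vertices of largest degree. The edges meeting $S$ are covered by at most $\lceil N/k\rceil$ sets of at most $2k$ vertices, each containing $S$. As $J$ is admissible, each of these sets spans $O(\beta(k))$ edges. So $kb_k=O(N\beta(k)/k)$, and $\sum_kb_k^2=O(N^2Q(N))$. The edges meeting $W$ and the summand $\rho n$ account for a further $O(n^2+\rho^2n^3)$, which is $O(n^2Q(N))$ by \eqref{eq:Q}.
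\end{poc}

For $v\in V_i$, let $\nu_v$ be the number of non-neighbors of $v$ outside $V_i$, and recall that $Y_i=\sum_{u\in V_i}x_u^2$. By Lemma \ref{lem:core}(c), there is $c=c(F)>0$ with
\[ \pi-O(\rho)\le(\pi-\eta)(1-x_v^2)\le\sum_{u\in\Gamma(v)}x_u^2\le1-Y_i-\frac{c\,\nu_v}{n}+O\Big(\frac{t_v}{n}\Big). \]
That is, $c\,\nu_v/n\le\frac1r-Y_i+O(t_v/n)$. By Claim \ref{cl:moments}, each $V_i$ has a vertex with $t_v=O(\rho n)$, so $Y_i\le\frac1r+O(\rho)$. As the $Y_i$ sum to one, $Y_i=\frac1r+O(\rho)$. It follows that $\nu_v=O(t_v)$ for every $v$. Therefore, for $v\in V_i$,
\begin{equation}\label{eq:dv}
d_v=n-n_i+O(t_v)\qquad\text{and}\qquad\lambda x_v=X-X_i+O(t_vn^{-1/2}),
\end{equation}
where $X_i:=\sum_{u\in V_i}x_u=\Theta(\sqrt n)$ and $X:=\sum_iX_i$.

Multiplying the second equation by $x_v$ and summing over $V_i$ gives $X_i(X-X_i)=\lambda Y_i+O(\rho n)=\lambda/r+O(\rho n)$. Hence, for $i\ne j$,
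\[ (X_i-X_j)(X-X_i-X_j)=O(\rho n). \]
Since $r\ge3$, the second factor is $\Omega(\sqrt n)$, so $X_i=X/r+O(\rho\sqrt n)$. With $\bar x:=\pi X/\lambda=\Theta(n^{-1/2})$, equation \eqref{eq:dv} now gives
\[ x_v=\bar x+O(t_vn^{-3/2})\qquad\text{for all } v. \]
Summing over $V_i$, we get $n_i\bar x=X/r+O(\rho\sqrt n)$ for each $i$, so $n_i=n/r+O(\rho n)$. By \eqref{eq:dv}, $d_v=\pi n+O(t_v)$. Thus the average degree $\bar d:=2m/n$ equals $\pi n+O(\rho n)$, and $d_v-\bar d=O(t_v)$.

Finally, $\lambda X=\sum_vd_vx_v$ and $\sum_v(d_v-\bar d)=0$. Therefore
\[ (\lambda-\bar d)X=\sum_v(d_v-\bar d)(x_v-\bar x)=O\Big(n^{-3/2}\sum_vt_v^2\Big)=O\big(\sqrt n\,Q(N)\big). \]
Dividing by $X=\Theta(\sqrt n)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}

Let $m$ be large, and put $R:=NQ(N)$. By \eqref{eq:Q}, $N\le R$, $\rho^2N^2=O(R)$ and $Q(N)=O(N)$.

We start with a calculation. Suppose that positive integers $m',n'$ satisfy $m/2\le m'\le m$ and $2m'-\pi n'^2=O(\rho N^2)$, and let $N':=\lceil\sqrt{2m'/\pi}\,\rceil$. Then $n'=N'+O(\rho N)$. By Lemma \ref{lem:s} and the equality in \eqref{eq:avg},
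\begin{equation}\label{eq:calc}
s(n')=s(N')+O(R)\qquad\text{and}\qquad\Big(\frac{2m'}{n'}\Big)^2-2\pi m'=\pi(2m'-\pi n'^2)+O(R).
\end{equation}
By \eqref{eq:mn}, this applies to the pair $m,n$ in the theorem. Since some $F$-free graph has $n$ vertices and $m$ edges, we obtain
\begin{equation}\label{eq:lower}
\Lambda^2(m,F)\ge\Big(\frac{2m}{n}\Big)^2=2\pi m+2\pi s(N)+O(R)=\Big(\sqrt{2\pi m}+\frac{s(N)}{N}\Big)^2+O(R),
\end{equation}
where the last step uses $\sqrt{2\pi m}=\pi N+O(1)$. It remains to prove that every $F$-free graph $G$ with $m$ edges satisfies
\begin{equation}\label{eq:goal}
\sigma(G)\le2\pi s(N)+O(R).
\end{equation}
Indeed, the three squares in \eqref{eq:lower} then differ by $O(R)$, so their square roots differ by $O(R/N)=O(Q(N))$.

We may assume that $\sigma(G)\ge0$. Let $\ell=\ell(F)$ be a large constant, put $\eta:=\ell\rho$, and let $H\subseteq G$ be an $\eta$-core satisfying \eqref{eq:pass}, with $n'$ vertices and $m'$ edges. By \eqref{eq:upper}, $2\ell\rho(m-m')\le C_1\rho N^2$, where $C_1$ does not depend on $\ell$. So $m'\ge m/2$ if $\ell$ is large. Then $\beta(N')/N'^2=\Theta(\rho)$, and Lemma \ref{lem:regular} applies to $H$. It shows that \eqref{eq:calc} holds for $m',n'$, and that $\lambda^2(H)=(2m'/n')^2+O(R)$. As $m'\le\ex(n',F)\le\pi n'^2/2+s(n')$, we get
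\[ \sigma(H)=\pi(2m'-\pi n'^2)+O(R)\le2\pi s(N')+O(R). \]
Since $N-N'\le1+O((m-m')/N)$, Lemma \ref{lem:s} gives $s(N')\le s(N)+C_2\rho(m-m')+C_2\rho N$, where $C_2$ does not depend on $\ell$ either. Taking $\ell\ge C_2$, we conclude from \eqref{eq:pass} that
\[ \sigma(G)\le\sigma(H)-2\ell\rho(m-m')\le2\pi s(N)+O(R). \]
This proves \eqref{eq:goal}, and hence the theorem. \qed

\section{The second-order term when $\chi(F)=3$}\label{sec:three}

In this section $r=2$, so $\sigma(G)=\lambda^2(G)-e(G)$. Suppose that the vertices of a graph $J$ are partitioned into non-empty sets $A$ and $B$, of sizes $a$ and $b$. Put $\bar e(A,B):=ab-e(A,B)$ and
\[ \omega(J):=\big(2\sqrt{b/a}-1\big)e(A)+\big(2\sqrt{a/b}-1\big)e(B)-\bar e(A,B). \]
The number $\mu=\mu(J;A,B)$ is the Rayleigh quotient of the unit vector equal to $(2a)^{-1/2}$ on $A$ and $(2b)^{-1/2}$ on $B$. Hence
\begin{equation}\label{eq:omega}
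\lambda^2(J)\ge\mu^2\ge2\sqrt{ab}\,\mu-ab=e(J)+\omega(J).
\end{equation}

\subsection{Proof of Theorem \ref{thm:three}}

The next lemma shows that \eqref{eq:omega} loses little for a suitable $J$. Here and below, $o(\cdot)$ refers to $m\to\infty$ with $\gamma$ fixed, and the constants in $O(\cdot)$ do not depend on $\gamma$.

\begin{lemma}\label{lem:two}
Suppose that $s(n)/n\to\infty$, and fix $0<\gamma\le\frac1{4f}$. For all large $m$, there is an $F$-free graph $J$ with a vertex partition $A\cup B$ such that
\begin{itemize}
\item[\rm(a)] $m-o(m)\le e(J)\le m$, $ab=(1+o(1))m$, and $a,b\to\infty$;
\item[\rm(b)] $a\le2\sqrt m$, and either $e(B)=0$ or $b\le5\sqrt m$;
\item[\rm(c)] $J[A]$ and $J[B]$ are admissible, and each vertex of $A$ has at most $\gamma b$ non-neighbors in $B$;
\item[\rm(d)] $\sqrt{b/a}\,e(A)$, $\sqrt{a/b}\,e(B)$ and $\bar e(A,B)$ are $O(\beta(N))$;
\item[\rm(e)] $\Lambda^2(m,F)-m\le\omega(J)+O(\gamma\beta(N))$.
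\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ attain $\Lambda(m,F)$. We have $N=o(\beta(N))$, so $\sigma(G)=\Theta(\beta(N))$ by Theorem \ref{thm:order}. Let $\eta_0$ and $L$ be given by Lemma \ref{lem:structure} for $\gamma$, and let $H\subseteq G$ be an $\eta_0$-core satisfying \eqref{eq:pass}, with $m'$ edges and spectral radius $\lambda$. By \eqref{eq:upper}, $m'=(1-o(1))m$ and $m'\le\lambda^2=(1+o(1))m$. Apply Lemma \ref{lem:structure} to $H$, and put $J:=H-W$, $A:=V_1\setminus W$ and $B:=V_2$. Then (b) and (c) hold, and $b\to\infty$.

If $n_1$ were bounded along a sequence of values of $m$, then $V_2$ would be independent and $|I|$ would be bounded. By \eqref{eq:identity}, $\sigma(H)/\sqrt m$ would be bounded, contrary to $\sigma(H)\ge\sigma(G)$. So $n_1\to\infty$. It follows that $a=(1-o(1))n_1$, and that $W$ meets at most $L(n_1+n_2)=o(m)$ edges. Thus $e(J)=m-o(m)$ and $ab=(1+O(\gamma))m$.

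We now estimate the terms of \eqref{eq:identity} by Lemma \ref{lem:structure}(b). The edges of $I$ that meet $W$ contribute at most $4\lambda L^2=o(\beta(N))$ to $4\lambda\sum_{uv\in I}x_ux_v$. An edge inside $A$ contributes $(2+O(\gamma))\sqrt{b/a}$, and an edge inside $B$ contributes $(2+O(\gamma))\sqrt{a/b}$. For $u\in A$ and $v\in B$ we have $4m'x_u^2x_v^2\ge(1-\gamma)^2/(1+\gamma)\ge1-3\gamma$. Therefore
\[ \sigma(H)\le(2+O(\gamma))\big(\sqrt{b/a}\,e(A)+\sqrt{a/b}\,e(B)\big)-e(A)-e(B)-(1-3\gamma)\bar e(A,B)+o(\beta(N)). \]
By (b), (c) and Lemma \ref{lem:g}(c), both $e(A)/a$ and $e(B)/b$ are $O(\beta(N)/N)$. This gives the first two bounds in (d). Since $\sigma(H)\ge\sigma(G)\ge0$ and $1-3\gamma\ge\frac34$, the displayed inequality gives the third bound in (d), and then (e). Finally, $ab=e(J)-e(A)-e(B)+\bar e(A,B)=(1+o(1))m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:three}}]
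The case $s(n)=O(n)$ is contained in Theorem \ref{thm:order}. Otherwise $s(n)/n\to\infty$. Fix $\gamma$, and take $J$ from Lemma \ref{lem:two}. By averaging, some $f$ vertices of $B$ have a set $A_0\subseteq A$ of common neighbors with
\[ a-|A_0|\le f\,\bar e(A,B)/b=O(\beta(N)/b)=o(a). \]
Add $j:=\lceil(m-e(J))/|A_0|\rceil=o(b)$ new vertices to $B$. Join all but the last of them to the whole of $A_0$, and join the last to enough vertices of $A_0$ to reach exactly $m$ edges. The resulting graph $J'$ is $F$-free by Lemma \ref{lem:clone}.

In this process, $b$ is multiplied by $1+o(1)$, and $\bar e(A,B)$ grows by at most $j(a-|A_0|)+a=o(\beta(N))$. So $\omega(J')=\omega(J)+o(\beta(N))$ by Lemma \ref{lem:two}(d). Now \eqref{eq:omega} and Lemma \ref{lem:two}(e) give
\[ \Lambda^2(m,F)\ge\mu^2(m,F)\ge m+\omega(J')\ge\Lambda^2(m,F)-O(\gamma\beta(N)). \]
As $\gamma$ is arbitrary and $\Lambda^2(m,F)-m=\Theta(\beta(N))$, we get $\mu^2(m,F)-m=(1+o(1))(\Lambda^2(m,F)-m)$. Both $\mu(m,F)$ and $\Lambda(m,F)$ are $(1+o(1))\sqrt m$, so the theorem follows.
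\end{proof}

\subsection{Proof of Theorem \ref{thm:tripartite}}

Let $F=K_{p,q,t}$. Deleting an independent set from $F$ leaves two whole parts, and hence a copy of $K_{p,q}$. So a graph is admissible if and only if it is $K_{p,q}$-free. Thus $g(n)=(\frac\kappa2+o(1))n^{1+\xi}$, $s(n)/n\to\infty$ and $\beta(N)=\Theta(m^{(1+\xi)/2})$. The function $(2-\theta)\theta^\xi$ on $\theta>0$ is largest at $\theta_0:=2\xi/(1+\xi)$. Put
\[ c_0:=\frac\kappa2(2-\theta_0)\theta_0^\xi=\frac{\kappa\,\theta_0^\xi}{1+\xi}. \]
It suffices to show that $\Lambda^2(m,F)=m+(c_0+o(1))m^{(1+\xi)/2}$.

For the lower bound, place an extremal $K_{p,q}$-free graph on a set $A$ of $a=\lfloor\theta_0\sqrt m\rfloor$ vertices. Join it to an independent set $B$ of size $\lceil(m-e(A))/a\rceil$, and delete fewer than $a$ edges between $A$ and $B$ so that $m$ edges remain. This graph is $F$-free and has $\omega=(c_0+o(1))m^{(1+\xi)/2}$, so \eqref{eq:omega} gives the bound.

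For the upper bound, fix $\gamma$ and take $J$ from Lemma \ref{lem:two}. Let $\omega_A$ and $\omega_B$ be the first two terms of $\omega(J)$. With $\theta:=\sqrt{a/b}$ we have $a=\theta\sqrt{ab}$ and $\omega_A=(2/\theta-1)e(A)$. As $e(A)\le g(a)$ and $a\to\infty$, we get $\omega_A\le(c_0+o(1))m^{(1+\xi)/2}$. The same holds for $\omega_B$. We claim that
\begin{equation}\label{eq:oneside}
\min\{\omega_A,\omega_B\}\le O\big(\gamma^\xi m^{(1+\xi)/2}\big).
\end{equation}

If $J[A]$ has maximum degree less than $q$, then $\omega_A\le q\sqrt{ab}$. If $e(B)=0$, then $\omega_B=0$. So we may assume that $J[A]$ contains a star $K_{1,q}$ and that $b\le5\sqrt m$. Then $a$ and $b$ are $\Theta(\sqrt m)$, and $\omega_B=O(e(B))$. Let $B_0$ be the set of vertices of $B$ adjacent to the whole star, so that $|B\setminus B_0|\le(q+1)\gamma b$. As in \cite{ES71}, we use that $K_{1,q}\vee K_{p-1,t}$ contains $F$. It follows that $J[B_0]$ is $K_{p-1,t}$-free, and by \cite{KST},
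\[ e(B_0)=O\big(b^{2-1/(p-1)}\big)=o(b^{1+\xi}). \]
Split $B_0$ into $O(1/\gamma)$ sets of size at most $\gamma b$. The union of $B\setminus B_0$ with any one of them is $K_{p,q}$-free, so it spans $O((\gamma b)^{1+\xi})$ edges. Hence $O(\gamma^\xi b^{1+\xi})$ edges of $J[B]$ meet $B\setminus B_0$, and \eqref{eq:oneside} follows.

By Lemma \ref{lem:two}(e), $\Lambda^2(m,F)-m\le(c_0+O(\gamma^\xi))m^{(1+\xi)/2}$ for large $m$. Letting $\gamma\to0$ completes the proof. \qed

\section{Concluding remarks}\label{sec:concl}

Our results leave two questions open. First, when $s(n)=O(n)$, they locate $\Lambda(m,F)$ only up to a bounded term, which is known for special graphs \cite{LLZ2,FZZ,CGL,GLY} but not in general. Second, the error $Q(N)$ in Theorem \ref{thm:precise} reflects the possible variance of the degrees inside the parts. We do not know whether it can be replaced by $O(1)$ in the estimate $\Lambda(m,F)=2m/n+O(Q(N))$ for every $F$ with $\chi(F)\ge4$.

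\end{document}
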